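\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Smaller Separators for Greedy Spanners in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Than proved that every $k$-vertex subgraph of a greedy $(1+\eps)$-spanner in $\R^d$ has a balanced separator of size $2^{O(d)}\eps^{1-2d}k^{1-1/d}$. We show that the exponent of $1/\eps$ is less than $2$ in every dimension, and we locate it between $2-\frac2d$ and $2-\frac{9}{8d}$.

We first prove the bound $O(d(1+1/\eps)^{2-1/d}k^{1-1/d})$, with an absolute constant, for every norm and every $\eps>0$. It follows from a packing argument and a separator theorem for $\tau$-lanky graphs with optimal dependence on $\tau$. We then show that in Euclidean space the packing argument loses a power of $\eps$, which gives the exponent $2-\frac9{8d}+o(1)$. In the other direction, we construct $n$-point greedy spanners whose separators have size $\Omega((n/\eps^2)^{1-1/d})$. It is natural to guess that this is the exact order. We disprove that guess in the plane, where subgraphs of greedy spanners can exceed it by any power of $\log(1/\eps)$.
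\end{abstract}

\section{Introduction}

A graph $G$ on a finite set $P\subset\R^d$, with edges weighted by length, is a \emph{$t$-spanner} if $\dist_G(p,q)\le t|pq|$ for all $p,q\in P$. The \emph{greedy $t$-spanner}~\cite{ADDJS93} is obtained by examining the pairs of points from shortest to longest, with ties broken arbitrarily, and adding a pair $pq$ whenever the current graph has no path of length at most $t|pq|$ between its ends. For $t=1+\eps$, Le and Solomon~\cite{LS19} showed that its number of edges has the optimal dependence on $\eps$, as does its weight up to a logarithmic factor.

This paper studies how its separators depend on $\eps$. A \emph{separator} of a $k$-vertex graph is a vertex set whose removal leaves components with at most $k/2$ vertices each. Let $\sigma_d(\eps)$ be the least number such that, for all $k$, every $k$-vertex subgraph of every greedy $(1+\eps)$-spanner in Euclidean $\R^d$ has a separator of size at most $\sigma_d(\eps)k^{1-1/d}$.

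Eppstein and Khodabandeh~\cite{EK21} proved that $\sigma_2(\eps)$ is finite. Le and Than~\cite{LT24} extended this to all dimensions, obtaining $\sigma_d(\eps)\le 2^{O(d)}\eps^{1-2d}$ for $\eps\le1/2$. This is the best bound we know of in the literature, and it is the one used in recent work on spanners of small width~\cite{BRS26}.

\begin{question}\label{q:eps}
How fast does $\sigma_d(\eps)$ grow as $\eps\to0$? Must the exponent of $1/\eps$ tend to infinity with $d$?
\end{question}

Le and Than call a geometric graph \emph{$\tau$-lanky} if, for every ball of radius $r$ centered at a vertex, at most $\tau$ edges of length at least $r$ have exactly one end in the ball. They show that such graphs have separators of size $O(\tau k^{1-1/d})$, and that $\tau=O(\eps^{1-2d})$ for the greedy spanner.

\begin{question}\label{q:steps}
Is either of these two steps tight?
\end{question}

\subsection{Our Contributions}

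Neither step is tight. For the first, we determine the dependence on $\tau$.

\begin{theorem}\label{thm:lanky}
Every $k$-vertex $\tau$-lanky graph in a Euclidean or doubling metric of dimension $d\ge2$ has a separator of size $O(d\,\tau^{1/d}k^{1-1/d})$. For fixed $d$, this is optimal in $\R^d$.
\end{theorem}

The exponent $1/d$ is familiar from separators for ball systems of bounded ply~\cite{MTTV97} and for low-density objects~\cite{HQ17}. For fixed $d$, the Euclidean upper bound in Theorem~\ref{thm:lanky} can also be deduced from the result of Har-Peled and Quanrud~\cite{HQ17}. We use the random partitions of~\cite{CKR04,GKL03} to avoid an exponential factor in $d$. A packing argument then gives the following bound.

\begin{theorem}\label{thm:norm}
Let $d\ge2$ and $\eps>0$. In any $d$-dimensional normed space, every $k$-vertex subgraph of a greedy $(1+\eps)$-spanner has a separator of size $O\big(d\,(1+1/\eps)^{2-1/d}k^{1-1/d}\big)$. The implied constant is absolute.
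\end{theorem}

Our main technical result improves the second step: Euclidean greedy spanners are $\eps^{9/8-2d-o(1)}$-lanky. Packing arguments compare two long edges at a time. We also use the fact that the endpoints of the long edges must be joined to one another by short paths.

\begin{theorem}\label{thm:main}
For fixed $d\ge2$ and $\alpha>0$, and for $\eps\le1$, we have $\sigma_d(\eps)=O\big(\eps^{-2+\frac{9}{8d}-\alpha}\big)$.
\end{theorem}

The next theorem shows that this exponent is within $\frac7{8d}$ of the truth. In particular, $2$ is the smallest exponent that is valid in all dimensions.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$. For every $\eps\le1/10$ there are $n$-point sets in $\R^d$, with $n$ arbitrarily large, such that every separator of the greedy $(1+\eps)$-spanner has size $\Omega\big(\eps^{-2+\frac2d}\,n^{1-1/d}\big)$, however ties are broken.
\end{theorem}

One might expect the answer to Question~\ref{q:eps} to be $\sigma_d(\eps)=\Theta(\eps^{-2+2/d})$. In the plane this fails, for a number-theoretic reason.

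\begin{theorem}\label{thm:pell}
For every $A>0$ there are arbitrarily small $\eps$ with $\sigma_2(\eps)\ge\eps^{-1}\log^A(1/\eps)$.
\end{theorem}

The examples are subgraphs of greedy spanners of square grids, with suitably broken ties. We do not determine the exact exponent of $\sigma_d(\eps)$. In the plane we lower it from $3$ to $23/16$ and show that it is at least $1$. In $\R^3$ we lower it from $5$ to $13/8$ and show that it is at least $4/3$.

\subsection{Implications}

A greedy spanner of a unit ball graph is an initial part of a greedy spanner of the centers. Hence Theorems~\ref{thm:norm} and~\ref{thm:main} apply to it as well. For fixed $d$, separators of the improved sizes are found by the expected linear-time algorithm of~\cite{LT24}, with the weaker balance $1-2^{-O(d)}$ used there; see the end of Section~\ref{sec:criterion}.

Our results also show that the greedy spanner is not optimal for separators. In the net-tree spanner of~\cite{CGMZ16} (the graph $G_1$ in~\cite{LT24}), the vertices incident to edges of length at least $r$ are $\Omega(\eps r)$-separated. By Theorem~\ref{thm:criterion} below, its $k$-vertex subgraphs have separators of size $O(d\,\eps^{-1}k^{1-1/d})$. For $d\ge3$ this is polynomially smaller than the lower bound in Theorem~\ref{thm:lower}.

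\section{Preliminaries}

Throughout, $t=1+\eps$. As in~\cite{LT24}, a metric is \emph{$(\eta,d)$-packable} if every $r$-separated subset of a ball of radius $R\ge r$ has at most $\eta(R/r)^d$ points. Normed spaces and doubling metrics of dimension $d$ are $(2^{O(d)},d)$-packable. We use two immediate consequences of the definitions.

\begin{fact}\label{fact:greedy}
When the greedy algorithm examines $ab$, every strictly shorter pair $pq$ is already joined by a path of length at most $t|pq|$.
\end{fact}

\begin{fact}\label{fact:forced}
If $|ac|+|cb|>t|ab|$ for all $c\in P\setminus\{a,b\}$, then $ab$ is an edge of every $t$-spanner of $P$.
\end{fact}

\section{A Criterion for Small Separators}\label{sec:criterion}

Our criterion counts vertices. The \emph{reach} $\rho(v)$ of a vertex is the length of its longest incident edge, or $0$ if it has none.

\begin{definition}[$\lambda$-Uncrowded]
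A graph in an $(\eta,d)$-packable metric is \emph{$\lambda$-uncrowded}, where $\lambda\ge1$, if for all $R\ge r>0$ every ball of radius $R$ contains at most $\lambda(R/r)^d$ vertices of reach at least $r$.
\end{definition}

This property passes to subgraphs.

\begin{theorem}\label{thm:criterion}
Let $d\ge2$. A $k$-vertex $\lambda$-uncrowded graph in an $(\eta,d)$-packable metric has a separator of size $O\big((d+\log\eta)\lambda^{1/d}k^{1-1/d}\big)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Assume $k\ge2$. Among the sets of more than $k/2$ vertices, let $U$ have the smallest diameter $D$. Take a maximal $(D/6)$-separated set $N$ of vertices, order it uniformly at random, and independently choose $R$ uniformly in $[D/6,D/3]$. Assign each vertex to the first point of $N$ within distance $R$. The resulting parts have diameter less than $D$, so each has at most $k/2$ vertices.

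Let $U'$ be the union of the parts that meet $U$. Let $S$ consist of the vertices of $U'$ with a neighbor in a different part. After $S$ is removed, every component lies within one part or avoids $U$. So $S$ is a separator.

Suppose $\rho(v)\le D/6$. List the at most $\eta3^d$ points of $N$ within distance $D/2$ of $v$ as $x_1,x_2,\dots$, by increasing distance from $v$. Let $x_i$ be the first point in the random order with $|x_iv|\le R+\rho(v)$. If $|x_iv|\le R-\rho(v)$, then $v$ and all its neighbors are assigned to $x_i$. Thus $v\in S$ only if, for some $i$, the radius $R$ is within $\rho(v)$ of $|x_iv|$ and $x_i$ precedes $x_1,\dots,x_{i-1}$. For a given $i$ this has probability at most $12\rho(v)/(iD)$. Therefore
\[
\Pr[v\in S]\le\beta\,\frac{\min\{\rho(v),D\}}{D},\qquad \beta=12\big(1+\ln(\eta3^d)\big).
\]
This bound is trivial when $\rho(v)>D/6$, so it holds for every vertex.

The set $U'$ lies in a fixed ball of radius $2D$. If $r_i$ is the $i$-th largest value of $\min\{\rho(v),D\}$ in that ball, then uncrowdedness gives $r_i\le2D(\lambda/i)^{1/d}$. Hence
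\begin{equation}\label{eq:sum}
\mathbb E|S|\le2\beta\sum_{i\le k}(\lambda/i)^{1/d}\le4\beta\lambda^{1/d}k^{1-1/d}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lanky}]
Cover the vertices in a ball of radius $R$ by at most $\eta(3R/r)^d$ balls of radius $r/3$ centered at vertices. A vertex of reach at least $r$ in one of these balls has an edge of length at least $r$ leaving it. So each of them contains at most $\tau$ such vertices. Apply Theorem~\ref{thm:criterion} with $\lambda=3^d\eta\tau$ and $\eta=2^{O(d)}$.
\end{proof}

The algorithm of~\cite{LT24} cuts along a sphere whose radius is uniform in some interval $[r,2r]$. A vertex is the inner end of a cut edge with probability at most $\min\{\rho(v),r\}/r$, and only if it is within $2r$ of the center. The computation~\eqref{eq:sum} therefore bounds the expected number of these vertices by $O(\lambda^{1/d}k^{1-1/d})$.

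\section{Separators of Greedy Spanners in Normed Spaces}

We need a form of the gap property of greedy spanners~\cite{CDNS95}; a similar statement underlies the lankiness bound of~\cite{LT24}. The following proof works in every norm.

\begin{lemma}\label{lm:gap}
Let $\gamma=\eps/(3t)$. Let $ab$ and $a'b'$ be distinct greedy edges of length at least $r$, and let $u,u'$ be the unit vectors along $b-a$ and $b'-a'$. Then $|aa'|>\gamma r$ or $|u-u'|>\gamma$.
\end{lemma}

\begin{proof}
Suppose not, and let $a'b'$ be examined first, so that $L'=|a'b'|\le L=|ab|$. Then $|aa'|\le\gamma L'<L$ and $|b'b|\le2\gamma L'+(L-L')<L$. By Fact~\ref{fact:greedy}, when $ab$ is examined its ends are joined by a walk of length at most
\[
t\gamma L'+L'+t(2\gamma L'+L-L')=tL.
\]
So $ab$ is not added, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By comparing volumes, a ball of radius $R\ge r$ is covered by $(5R/(\gamma r))^d$ sets of diameter at most $\gamma r$. Likewise the unit sphere is covered by at most
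\[
\frac{(1+\gamma/4)^d-(1-\gamma/4)^d}{(\gamma/4)^d}\le2d(5/\gamma)^{d-1}
\]
sets of diameter at most $\gamma$. By Lemma~\ref{lm:gap}, the greedy spanner is $2d(5/\gamma)^{2d-1}$-uncrowded. Apply Theorem~\ref{thm:criterion}, noting that $1/\gamma=3(1+1/\eps)$.
\end{proof}

\section{Separators of Greedy Spanners in Euclidean Spaces}

Let $G$ be a greedy $(1+\eps)$-spanner of a finite set $P$ in Euclidean $\R^d$. By scaling and Theorem~\ref{thm:criterion}, the following bound implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:count}
For fixed $d\ge2$ and $\alpha\in(0,1)$, at most $O(\eps^{9/8-2d-\alpha})$ edges of $G$ of length at least $1$ have an end in a given unit ball.
\end{theorem}

The idea is as follows. Suppose that long edges pass through a region in directions that surround a direction $u$. Then short spanner paths in direction $u$ must be nearly straight and have closely spaced vertices, since otherwise their pieces could be combined to replace one of the long edges. If this happens for $d$ independent directions, and $P$ is locally much larger than a hypersurface, then $P$ is dense at finer and finer scales. That is impossible for a finite set. So either the directions or the endpoints of the long edges occupy little volume.

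\subsection{Setup and the Two Main Lemmas}

We may assume that $\eps$ is small in terms of $d$ and $\alpha$. Put
\[
m=d-1,\qquad\delta=\eps^{1/8}.
\]
Unless indicated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $d$. An \emph{$\eps$-cube} is a cell of the grid of side $\eps$.

Write points as $(x,y)\in\R\times\R^m$, and call $x$ the \emph{time}. Orient each edge to be counted away from an end in the ball, its \emph{tail}. After splitting the edges into $O(1)$ classes and applying isometries, it suffices to count a set $E$ of edges $ab$ such that $|ab|\ge1$, $|a|\le1/(10\sqrt d)$, and $b-a$ is a positive multiple of $(1,v)$ with $v\in[0,1)^m$. We call $v$ the \emph{slope}. Every head is later than every tail by $\Omega(1)$.

Let $u(v)=(1,v)/|(1,v)|$. For a vector $z=(x,y)$ and for $p,q\in P$, define the \emph{offset}, \emph{cost} and \emph{gain}
\[
o_v(z)=y-xv,\qquad c_v(z)=t\big(|z|-\ip z{u(v)}\big),\qquad g_v(p,q)=t\ip{q-p}{u(v)}-\dist_G(p,q).
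\]
The cost is nonnegative and subadditive, and it vanishes on positive multiples of $(1,v)$. Considering separately the cases $|o_v(z)|\le x/2$ and $|o_v(z)|>x/2$ gives
\begin{equation}\label{eq:cost}
c_v(z)\le C|o_v(z)|^2/x\qquad\text{for }x>0.
\end{equation}
The gain is additive along shortest paths. Since $G$ is a $t$-spanner, $g_v(p,q)\ge-c_v(q-p)$. For an edge $pq$ we have $g_v(p,q)=\eps|pq|-c_v(q-p)$. Finally, let $A_v$ be the Hessian of $\sqrt{1+|v|^2}$, whose eigenvalues are at least $d^{-3/2}$. Writing $q-p=x(1,v)+(0,o_v(q-p))$ and expanding $u(v')$ about $v$ gives
\begin{equation}\label{eq:taylor}
g_{v'}(p,q)-g_v(p,q)=t\ip{A_vo_v(q-p)}{v'-v}+O\big(|pq|\,|v'-v|^2\big).
\end{equation}

The greedy rule says that no detour for a long edge gains more than it costs.

\begin{lemma}\label{lm:chain}
Let $ab\in E$ have slope $v$. Let $p_j,q_j\in P$ satisfy $\dist_G(p_j,q_j)<1$ for $1\le j\le N$, and put $q_0=a$ and $p_{N+1}=b$. Then
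\[
\sum_{j=1}^Ng_v(p_j,q_j)\le\sum_{j=0}^Nc_v(p_{j+1}-q_j).
\]
\end{lemma}

\begin{proof}
The inner products telescope, so the opposite inequality reads
\[
\sum_j\dist_G(p_j,q_j)+t\sum_j|q_jp_{j+1}|<t|ab|.
\]
Then each pair $q_jp_{j+1}$ is shorter than $ab$, and so is each edge of a shortest path from $p_j$ to $q_j$. By Fact~\ref{fact:greedy}, the algorithm would not have added $ab$.
\end{proof}

For each $\eps$-cube $S\subset\R^d$ that contains a tail, fix one such tail $z_S\in P$. Let $V(S)$ be the set of slopes $v$ of edges $ab\in E$ such that
\begin{equation}\label{eq:passing}
a\text{ is earlier than }z_S\text{ by at least }\delta,\qquad|o_v(z_S-a)|\le C_0\eps,
\end{equation}
where $C_0=C_0(d)$ is a sufficiently large constant. These are the slopes of the edges that pass by $S$ after starting well before it.

The next definition has two parameters, a power of two $K$ and a positive multiple of four $n$.

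\begin{definition}[Thick Cube]
Let $V\subset\R^m$ be finite. A point $v\in V$ is \emph{$s$-deep in $V$} if for every unit vector $\xi$ there is $v'\in V$ with $\|v'-v\|_\infty\le Ks$ and $\ip{v'-v}\xi\ge s$. For a dyadic cube $\omega\subset[0,1)^m$ of side $\theta$, consider the points that are $\theta K^{-j}$-deep in $V\cap\omega$ for all $j=1,\dots,n$. The cube is \emph{$K$-thick for $V$} if no affine hyperplane of $\R^m$ is within distance $\theta/K$ of all these points.
\end{definition}

Thickness is preserved when $V$ is enlarged. The first main lemma says that a set of slopes without thick cubes is small.

\begin{lemma}\label{lm:slopes}
Given $\alpha$, $n$ and a power of two $K_0\ge2$, there is a finite set $\mathcal K$ of powers of $K_0$ with the following property. If no dyadic cube of side in $[\delta^5,\delta^4]$ is $K$-thick for $V\subset[0,1)^m$ for any $K\in\mathcal K$, then $V$ meets $O_{\alpha,n,K_0}(\delta^{1-\alpha}\eps^{-m})$ $\eps$-cubes.
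\end{lemma}

The second says that a thick cube forces $P$ to be locally small. Let $\omega$ have side $\theta$ and center $v_\omega$. An \emph{$\omega$-box of size $\ell$} is the image of an axis-parallel cube of side $\ell$ under the map $(x,y)\mapsto(x,xv_\omega+\theta y)$. Put $M=K^{n/4}$. An $\omega$-box of size $\ell$ splits into $M^d$ \emph{sub-boxes} of size $\ell/M$.

\begin{lemma}\label{lm:points}
There are $C_1,K_0,n_0$, depending only on $d$, such that for all $K\ge K_0$ and $n\ge n_0$ the following holds with some $c_*=c_*(d,K,n)>0$ and all sufficiently small $\eps$. Let $\omega$ have side $\theta\in[\delta^5,\delta^4]$ and be $K$-thick for $V(S)$. If an $\omega$-box of size $\ell\in[\eps/\theta,c_*\delta^2]$ contains $z_S$, then $P$ meets at most $K^{C_1}M^{d-1}$ of its sub-boxes.
\end{lemma}

We first deduce the edge count from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
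Fix $n\ge\max\{n_0,4C_1/\alpha\}$ and take $\mathcal K$ from Lemma~\ref{lm:slopes}. In this proof constants may also depend on $\alpha$.

Partition $E$ into $O(\eps^{-2m})$ classes according to the $\eps$-cube of $\R^{2m}$ containing $(o_v(a),v)$. In one class the tails lie in a tube of width $O(\eps)$, and the directions agree up to $O(\eps)$. By Lemma~\ref{lm:gap}, only $O(\delta/\eps)$ edges of the class start within time $2\delta$ of the earliest one. Discard them. In total, $O(\delta\eps^{1-2d})$ edges are discarded.

If a remaining edge has its tail in $S$, then the earliest edge of its class satisfies~\eqref{eq:passing}. So its slope lies in an $\eps$-cube $I$ that meets $V(S)$. By Lemma~\ref{lm:gap}, each pair $(S,I)$ accounts for $O(1)$ edges. It remains to count these pairs.

Remove from $V(S)$ every cube of side in $[\delta^5,\delta^4]$ that is $K$-thick for it with some $K\in\mathcal K$. Lemma~\ref{lm:slopes} applies to what is left. Over the $O(\eps^{-d})$ cubes $S$, these slopes contribute $O(\delta^{1-\alpha}\eps^{1-2d})$ pairs.

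Now fix $K\in\mathcal K$ and a cube $\omega$ of side $\theta\in[\delta^5,\delta^4]$. Let $Z$ be the set of points $z_S$ such that $\omega$ is $K$-thick for $V(S)$. Cover $Z$ by $O(\ell_1^{-d}\theta^{-m})$ $\omega$-boxes of size $\ell_1=c_*\delta^2$. Note that $\ell_1\ge\delta^3\ge\eps/\theta$. Subdivide repeatedly, keeping the boxes that meet $Z$, until the size is below $\eps/\theta$. By Lemma~\ref{lm:points}, each step multiplies the number of boxes by at most $K^{C_1}M^m\le M^{m+\alpha}$. A final box meets $O(1/\theta)$ $\eps$-cubes. Hence
\[
|Z|=O\Big(\ell_1^{-d}\theta^{-m}\Big(\frac{\ell_1\theta}{\eps}\Big)^{m+\alpha}\frac1\theta\Big)=O\Big(\frac{\eps^{-m-\alpha}}{\ell_1\theta}\Big)=O(\delta\eps^{-d-\alpha}),
\]
because $\ell_1\theta\ge c_*\delta^7=c_*\eps/\delta$. The cubes $\omega$ of one side length contribute $O(\eps^{-m})$ choices of $I$ in total, and there are $O(\log(1/\eps))$ side lengths. Thus $|E|=O(\delta\eps^{1-2d-\alpha}\log(1/\eps))$. Running the argument with $\alpha/2$ completes the proof.
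\end{proof}

\subsection{Slope Sets without Thick Cubes}

\begin{proof}[Proof of Lemma~\ref{lm:slopes}]
Split a dyadic cube of side in $[K\delta^5,\delta^4]$ into $K^m$ equal children. Let $N(K)$ be the largest number of children meeting $V$, over all such cubes. We claim that, when there is no $K$-thick cube of side in $[\delta^5,\delta^4]$,
\begin{equation}\label{eq:rec}
N(K^n)\le C'K^{m-1}N(K)^{n-1},\qquad\text{where }1\le C'=O(n).
\end{equation}

Take a cube $\omega$ of side $\theta\in[K^n\delta^5,\delta^4]$ and subdivide it for $n$ generations. Since $\omega$ is not thick, $V\cap\omega$ is covered by $n+1$ classes: the points within $\theta/K$ of a certain hyperplane, and for each $j\le n$ the points that are not $\theta K^{-j}$-deep. The first class meets $O(K^{m-1})$ children of $\omega$.

Suppose that $v$ is not $s$-deep, where $s=\theta K^{-j}$, and let $Q$ be its cube of generation $j-1$. Then $v+s\xi\notin\mathrm{conv}(V\cap Q)$ for some unit vector $\xi$. So $v$ is within distance $s$ of the boundary of this convex set, and such points meet $O(K^{m-1})$ children of $Q$. Each class therefore branches $O(K^{m-1})$ ways in one generation and at most $N(K)$ ways in the others. This proves~\eqref{eq:rec}.

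Put $K_j=K_0^{n^j}$ and $F_j=C'N(K_j)/K_j^{m-1}$. Choose $J$ so that $(C'K_0)^{(n-1)^J}\le K_J^\alpha$, and let $\mathcal K=\{K_0,\dots,K_{J-1}\}$. We have $F_0\le C'K_0$, and~\eqref{eq:rec} gives $F_{j+1}\le F_j^{n-1}$ for $j<J$, as $n\ge3$. Hence $N(K_J)\le K_J^{m-1+\alpha}$.

Start with the dyadic cubes of side in $(\delta^4/2,\delta^4]$, and subdivide by the factor $K_J$ until the side lies in $[\delta^5,K_J\delta^5)$. Each step multiplies the volume of the cubes meeting $V$ by at most $K_J^{\alpha-1}$. The final volume is $O_{\alpha,n,K_0}(\delta^{1-\alpha})$. Since $\delta^5\ge\eps$, the lemma follows.
\end{proof}

\subsection{Point Sets near Thick Slope Sets}

We now prove Lemma~\ref{lm:points}. We take $K$ and $n$ large in terms of $d$. The notation $O_*,\Omega_*$ allows dependence on $d,K,n$. Set
\[
\kappa=K^{-4n},\qquad c_*=\kappa^3K^{-d},\qquad B=K^{d+3}.
\]

Define the norm $|(x,y)|_\omega=\max\{|x|,|y-xv_\omega|/\theta\}$. Replacing $v_\omega$ by any $v\in\omega$ changes it by at most a constant factor. By thickness, we can successively choose $v_1,\dots,v_d\in V(S)\cap\omega$, deep at all $n$ scales, so that each after the first is more than $\theta/K$ from the affine hull of its predecessors. Let $\|\cdot\|$ be the maximum norm in the basis $f_i=(1,v_i)$. The vectors $(1,(v_i-v_\omega)/\theta)$ have bounded entries and determinant at least $K^{-m}$ in absolute value, so
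\begin{equation}\label{eq:norms}
c|z|_\omega\le\|z\|\le CK^m|z|_\omega.
\end{equation}
Let $Q(z,r)$ be the closed $\|\cdot\|$-ball of radius $r$ about $z$, which is a cube in this basis. Let $W(h)=\bigcup_{p\in P}Q(p,h)$.

Choose a set $V_0\subset V(S)\cap\omega$ of size $O_*(1)$ that contains $v_1,\dots,v_d$ and has a point within $\theta K^{-n}/2$ of every point of $V(S)\cap\omega$. A \emph{shortcut at $z\in\R^d$}, of size $r>0$ and slope $v\in V_0$, is a pair $p,q\in P$ with
\[
|p-z|_\omega\le r,\qquad|q-z|_\omega\le r,\qquad g_v(p,q)\ge\kappa\theta^2r.
\]
Call $z$ \emph{clean} if there is no shortcut at $z$ of size at most $\kappa^2\delta$.

\begin{claim}\label{cl:clean}
Every cube $Q(z,r)\subset Q(z_S,2K^d\ell)$ with $r\ge\ell/M$ contains a clean point.
\end{claim}

\begin{proof}
Suppose not. Then for some $v\in V_0$, an $\Omega_*(1)$ fraction of the points of the cube have a shortcut of slope $v$ and size at most $\kappa^2\delta$. By Fubini's theorem there is a line $\Lambda$ of slope $v$ on which the times of these points have measure $\Omega_*(\ell)$. To such a point, with a shortcut of size $r'$, attach the time interval of radius $Kr'/\kappa$ around it. Vitali's covering lemma gives finitely many points $z_1,\dots,z_N\in\Lambda$, in order of time, whose intervals are disjoint and whose shortcuts $(p_j,q_j)$ have sizes with $\sum_jr_j=\Omega_*(\ell)$.

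Put $z_j^\pm=z_j\pm(Kr_j/\kappa)(1,v)$. Take an edge $ab$ of slope $v$ satisfying~\eqref{eq:passing}, and consider the route
\[
a,\ z_1^-,\ p_1,\ q_1,\ z_1^+,\ z_2^-,\ \dots,\ q_N,\ z_N^+,\ b.
\]
By~\eqref{eq:cost}, the moves $z_j^-\to p_j$ and $q_j\to z_j^+$ together cost at most $C\kappa\theta^2r_j/K\le\kappa\theta^2r_j/2$. The moves $z_j^+\to z_{j+1}^-$ cost nothing.

All the points $z_j^\pm$ are within time $O_*(\ell)+K\kappa\delta\le\delta/2$ of $z_S$. So the first and last moves advance time by at least $\delta/2$. Their offsets are $O_*(\theta\ell)$, since $\eps\le\theta\ell$. They therefore cost $O_*(\theta^2\ell^2/\delta)=O_*(\delta\theta^2\ell)$.

The total gain exceeds the total cost by $\Omega_*(\theta^2\ell)-O_*(\delta\theta^2\ell)>0$. Omitting the points $z_j^\pm$ does not increase the cost, by subadditivity. Since $\dist_G(p_j,q_j)=O(\delta)<1$, this contradicts Lemma~\ref{lm:chain}.
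\end{proof}

In the next three claims, $z$ is clean and $0<r\le\kappa^3\delta^2$.

\begin{claim}\label{cl:segment}
Let $h\ge rK^{-n/2}$. If a segment in $Q(z,r)$ is parallel to some $f_i$ and has both ends in $W(h)$, then it lies in $W(Bh)$.
\end{claim}

\begin{proof}
Let the ends differ by $Tf_i$, where $0\le T\le2r$, and put $v=v_i$. The claim is trivial if $T\le Kh$, so assume $T>Kh$. Choose $p,q\in P$ within $\|\cdot\|$-distance $h$ of the earlier and later end, respectively. Then $q-p$ has time at least $T/2$ and offset $O(\theta h)$. Choose $j\in\{1,\dots,n\}$ so that $s=\theta K^{-j}$ lies in $[\theta h/T,K\theta h/T]$. By~\eqref{eq:cost},
\begin{equation}\label{eq:lowgain}
g_v(p,q)\ge-C\theta^2h^2/T\ge-Cs^2T.
\end{equation}

Let $\pi$ be a shortest path from $p$ to $q$ in $G$, and let $Y$ be the maximum of $|o_v(w-p)|$ over its vertices $w$. The path has length at most $t|pq|=O(T)$, so it stays within Euclidean distance $O(\sqrt\eps\,T)$ of the segment $pq$. As $\sqrt\eps/\theta\le1/\delta$, its vertices satisfy $|w-z|_\omega\le Cr/\delta\le\kappa^2\delta$. They also satisfy $|w-z|_\omega\le C(r+Y/\theta)$. Since $z$ is clean,
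\begin{equation}\label{eq:zeta}
g_{v'}(w,w')\le\zeta:=C\kappa(\theta^2r+\theta Y)\qquad\text{for all vertices }w,w'\text{ of }\pi\text{ and all }v'\in V_0.
\end{equation}

Let $w$ attain $Y$, and let $\xi$ be a unit vector in the direction of $A_vo_v(w-p)$, arbitrary if $Y=0$. Since $v$ is $s$-deep, some $v'\in V_0$ has $|v'-v|=O(Ks)$ and $\ip{v'-v}\xi\ge s/2$. By~\eqref{eq:taylor} and~\eqref{eq:zeta},
\[
g_v(p,q)=g_v(p,w)+g_v(w,q)\le2\zeta-csY+CK^2s^2T.
\]
We have $s\ge\theta K^{-n}$ and $s^2T\ge\theta^2rK^{-n}/2$, so the choice of $\kappa$ gives $\zeta\le s^2T+csY/4$. Comparing with~\eqref{eq:lowgain} yields $Y=O(K^2sT)=O(K^3\theta h)$. In particular, $\zeta\le\theta^2h$.

Now let an edge $ww'$ of $\pi$ advance time by $x>0$. By~\eqref{eq:cost}, \eqref{eq:zeta} and $\eps\ge\theta^2$,
\[
\theta^2h\ge g_v(w,w')\ge\eps x-CY^2/x\ge\theta^2\big(x-CK^6h^2/x\big).
\]
Hence $x=O(K^3h)$. Every point of the given segment is therefore within time $O(K^3h)$ of a vertex of $\pi$, and its offset from that vertex is $O(K^3\theta h)$. By~\eqref{eq:norms}, it lies in $W(Bh)$.
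\end{proof}

\begin{claim}\label{cl:cells}
Divide $Q(z,r)$ into cells of side $h\ge rK^{-n/2}$, where $2r/h$ is an integer, and let $L$ be a positive integer. For all but at most $2dL(2r/h)^{d-1}$ of the cells that meet $P$, the center $w$ satisfies $Q(w,Lh)\subset W(B^dh)\cap Q(z,r)$.
\end{claim}

\begin{proof}
Let $X_0\subset W(h)$ be the set of centers of cells that meet $P$. For $i=1,\dots,d$, obtain $X_i$ from $X_{i-1}$ by deleting the first $L$ and the last $L$ points on each line parallel to $f_i$. At most $2dL(2r/h)^{d-1}$ points are deleted in all.

We show by induction that for $w\in X_i$, all points $w+\sum_{j\le i}a_jf_j$ with $|a_j|\le Lh$ lie in $W(B^ih)\cap Q(z,r)$. The line through $w$ parallel to $f_i$ contains points $w^\pm\in X_{i-1}$ on either side of $w$, at distance at least $Lh$. The induction step is Claim~\ref{cl:segment}, applied to the segment with ends $w^\pm+\sum_{j<i}a_jf_j$.
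\end{proof}

\begin{claim}\label{cl:halve}
There is a power $R=K^{O(1)}$ of $K$, independent of $n$, such that $Q(z,r)\subset W(r/R)$ implies $Q(z,r/2)\subset W(r/(2R))$.
\end{claim}

\begin{proof}
Put $s=r/R$, $h=s/(2B^{2d})$ and $L=4s/h$. Once the exponent of $R$ is fixed, the condition $h\ge rK^{-n/2}$ holds for $n\ge n_0(d)$. Divide $Q(z,r)$ into $(R/2)^d$ blocks of side $4s$. Each block contains a cell of side $h$ that meets $P$. By Claim~\ref{cl:cells}, all but at most $16dB^{2d}(4RB^{2d})^{d-1}$ blocks lie in $W(B^dh)$. Choose $R$ so that the exceptions are less than an $8^{-d}$ fraction of the blocks.

Given $w\in Q(z,r/2)$, choose $a_1,\dots,a_d$ independently and uniformly in $[0,r/2]$. Each of the $2^d$ points $w+\sum_i\pm a_if_i$ is uniform on a subcube with a $4^{-d}$ fraction of the volume of $Q(z,r)$. So each misses $W(B^dh)$ with probability less than $2^{-d}$, and for some choice all of them lie in $W(B^dh)$. Applying Claim~\ref{cl:segment} in each of the $d$ directions shows that the box they span lies in $W(B^{2d}h)=W(s/2)$. This box contains $w$.
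\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:points}]
By Claim~\ref{cl:clean}, there is a clean point $z_0\in Q(z_S,\ell)$. By~\eqref{eq:norms}, the given $\omega$-box lies in $Q(z_0,r)$, where $r=K^d\ell\le\kappa^3\delta^2$. Apply Claim~\ref{cl:cells} with $h=\ell/M$ and $L=2RB^d$, which is allowed when $n\ge4d$. There are at most $K^{O(1)}M^{d-1}$ exceptional cells, and each cell meets $O(1)$ sub-boxes.

Choose $C_1$ large enough, and suppose that $P$ meets more than $K^{C_1}M^{d-1}$ sub-boxes. Then some cell meeting $P$ is not exceptional. This gives a cube $Q(w,2Rs)\subset W(s)\cap Q(z_0,r)$, where $s=B^dh$. By Claim~\ref{cl:clean}, there is a clean point $z\in Q(w,Rs)$, and then $Q(z,Rs)\subset W(s)$. Iterating Claim~\ref{cl:halve},
\[
Q(z,2^{-j}Rs)\subset W(2^{-j}s)\qquad\text{for all }j\ge0.
\]
The corners of these cubes show that $z$ is an accumulation point of $P$. But $P$ is finite.
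\end{proof}

\section{Lower Bounds}

In this section $d$ is fixed. All three constructions use the following lemma.

\begin{lemma}\label{lm:array}
Let the vertices of a $k$-vertex graph $H$ be partitioned into connected \emph{cells} $C_z$, $z\in[R]^d$, each with $\Theta(N)$ vertices. Suppose that for each axis-parallel line of $[R]^d$ we are given $M$ paths, each meeting all the cells on that line, and that no vertex is on more than $d$ of the given paths. If $R\ge M$, then every separator of $H$ has size
\[
\Omega(MR^{d-1})=\Omega\big(M(k/N)^{1-1/d}\big).
\]
\end{lemma}

\begin{proof}
Let $|S|\le cMR^{d-1}$. Call a cell \emph{broken} if it meets $S$, and a line \emph{broken} if all its paths meet $S$. At most $cR^d$ cells and $dcR^{d-1}$ lines are broken.

Choose $z,z'\in[R]^d$ independently and uniformly, and pass from $z$ to $z'$ by changing the coordinates in order. Each of the $d+1$ cells visited is uniform, and each of the $d$ lines used is uniform among the lines of its direction. With probability at least $1-(2d+1)c$, none of them is broken. In that case $C_z$ and $C_{z'}$ lie in one component of $H-S$. So some component contains all but a $(2d+1)c$ fraction of the cells. For small $c$, it has more than $k/2$ vertices.
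\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:lanky}]
Replace the points of $[R]^d$ by translates of a path with $\tau$ vertices and diameter at most $1/10$. Join corresponding vertices of adjacent copies. All edges have length at most $1$, and a unit ball contains ends of $O(\tau)$ edges. So the graph is $O(\tau)$-lanky. Apply Lemma~\ref{lm:array} with $M=N=\tau$.
\end{proof}

\subsection{All Dimensions}

Points spaced $\Theta(\eps)$ apart on facing hypersurfaces force a complete bipartite graph in every spanner; this is used in~\cite{LS19,LuT26}. We add a step that makes the greedy algorithm give every forced edge its own endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the unit cubes centered at the points of $[R]^d$. In each facet, take the $(d-1)$-dimensional grid of spacing $A\eps$ through its center, where $A$ is a large constant. The grid points within $1/100$ of the center are the \emph{sites} of that facet. Each facet has $q=\Theta(\eps^{1-d})$ sites. Two sites are \emph{linked} if they lie on different facets of one cube.

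Let $a,b$ be linked. Then $|ab|\le1.02$, and $ab$ makes an angle of at least $40^\circ$ with both facets. For any other site $c$ we have
\begin{equation}\label{eq:sites}
|ac|+|cb|-|ab|>\eps|ab|.
\end{equation}
Indeed, if $c$ shares a facet with $a$ or $b$, the left side is at least $(1-\cos40^\circ)A\eps$. Otherwise it is at least $\sqrt2-1-0.06$, because distinct facet centers are at least $1/\sqrt2$ apart.

For each ordered linked pair define the \emph{port} $a_b=a+\mu(b-a)/|ab|$, where $\mu>0$ is sufficiently small. Let $P$ be the set of ports, and call the ports around one site a \emph{cluster}. The pair $a_bb_a$ is the unique closest pair between its two clusters. When it is examined, any path between its ends must therefore visit a third cluster. By~\eqref{eq:sites} such a path is too long, so $a_bb_a$ is added.

Next we show that $a_ba_{b'}$ is an edge whenever $b$ and $b'$ lie on different facets. Rescale the cluster of $a$ to the unit sphere. Its ports are $(A\eps/2)$-separated, and the two ports $p,p'$ in question satisfy $|pp'|\ge1/2$. For a third port $w$ of the cluster, the triangle $pwp'$ has circumradius at most $1$. So its angle $\psi$ at $w$ has $\sin\psi\ge1/4$, and
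\[
(|pw|+|wp'|)^2-|pp'|^2=2|pw||wp'|(1+\cos\psi)=\Omega(A\eps).
\]
For large $A$ and small $\mu$, Fact~\ref{fact:forced} shows that $pp'$ is an edge.

Let $C_z$ consist of the ports $a_b$ with $a$ and $b$ on the cube centered at $z$. These cells partition $P$, are connected by the edges just found, and have $\Theta(q^2)$ vertices each. Along an axis-parallel line of cubes, identify the sites of the facets orthogonal to the line by translation. For each of the $q^2$ ordered pairs $(y,y')$ of sites, follow the links that visit $y$ on the even facets and $y'$ on the odd facets. Inside each cluster, use the edge from the incoming port to the outgoing port. Different paths use different links, so they are vertex-disjoint. Lemma~\ref{lm:array} with $M=N=q^2$ gives the bound $\Omega(q^{2/d}n^{1-1/d})$, as required.
\end{proof}

\subsection{The Plane}

Eppstein and Khodabandeh~\cite{EK21} used a zigzag of stretch barely above $t$ to make the greedy algorithm add a very long edge. We arrange for the integer grid to contain such zigzags in many directions at once. For other connections between grid spanners and number theory, see~\cite{Toth22}.

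\begin{lemma}\label{lm:divisors}
For every $A>0$ there are arbitrarily large integers $n$ with at least $\log^An$ factorizations $n^2+1=DD'$ into positive integers $D<D'\le2n$.
\end{lemma}

\begin{proof}
Write $(1+\sqrt2)^j=x_j+y_j\sqrt2$. Then $x_j^2+1=2y_j^2$ for odd $j$, and $y_i$ divides $y_j$ whenever $i$ divides $j$. By Carmichael's theorem~\cite{Car13}, for each $i>12$ the number $y_i$ has a prime factor that divides none of $y_1,\dots,y_{i-1}$.

Let $j$ be the product of the first $r$ odd primes, and put $n=x_j$ and $y=y_j\le n$. Then $y$ has at least $2^r-12$ distinct prime factors, whereas $\log y=O(j)\le2^{O(r^2)}$. As $r$ grows, the number of divisors of $y$ therefore exceeds every fixed power of $\log n$. An $\Omega(1/\log n)$ fraction of these divisors lie in an interval $[b,1.4b)$, where $b$ itself divides $y$. For each such divisor $a$, take $D=ya/b$ and $D'=2yb/a$.
\end{proof}

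\begin{proof}[Proof of Theorem~\ref{thm:pell}]
Take a large $n$ from Lemma~\ref{lm:divisors}, with exponent $2A+2$. Put
\[
\theta=\tfrac12\arctan(1/n),\qquad\varphi=n^{-10},\qquad t=1+\eps=\frac{\cos\varphi}{\cos\theta}.
\]
Then $\eps=\Theta(n^{-2})$.

\emph{Short edges.} Let $e\in\Z^2$ be primitive with $|e|^2\le2n$. A lattice point $c$ off the line of $e$ is at distance at least $1/|e|$ from it, so
\[
|c|+|e-c|\ge\sqrt{|e|^2+4/|e|^2}\ge|e|\sqrt{1+n^{-2}}>t|e|.
\]
For a lattice point on the line other than $0$ and $e$, the sum is at least $3|e|$. By Fact~\ref{fact:forced}, every pair with difference $e$ is an edge in any $t$-spanner of a subset of $\Z^2$.

\emph{Wedges.} For each factorization, the positive definite form $Dp^2+2npq+D'q^2$ has determinant $1$, and so is integrally equivalent to $p^2+q^2$. Hence $\Z^2$ has a basis $e,f$ with $|e|^2=D$, $|f|^2=D'$ and $\ip ef=n$. The angle between $e$ and $f$ is $2\theta$. A \emph{wedge} is the open cone spanned by such a basis, or by its image under one of the eight linear isometries of $\Z^2$.

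A lattice vector in a wedge has squared length at least $|e+f|^2>4n$. So no boundary ray of a wedge enters another wedge, and distinct wedges are disjoint. Different factorizations give different wedges. Since $|e|\ne|f|$, the eight images of a wedge are also distinct.

Fix a wedge with unit bisector $u$. A lattice vector $z=pe+qf$ in it can be traversed by a \emph{zigzag} of steps $e$ and $f$, of total length $\ip zu/\cos\theta$. This is at most $t|z|$ exactly when $\angle(z,u)\ge\varphi$. Let $g=pe+qf$ be a shortest nonzero lattice vector with $\angle(g,u)<\varphi$. Clearly $|g|=O(1/\varphi)$. Since $DD'$ is not a square, the component of $g$ orthogonal to $u$ has length
\[
\big|p|e|-q|f|\big|\sin\theta=\frac{|p^2D-q^2D'|\sin\theta}{p|e|+q|f|}\ge\frac{\sin\theta}{2|g|}.
\]
This length is also at most $\varphi|g|$, so $|g|=\Omega(n^{4.5})$.

By pigeonholing, there are an integer $L\ge n^4$ and $J=\Omega(\log^{2A+1}n)$ factorizations whose vectors $g_1,\dots,g_J$ have lengths in $[L,2L)$. After applying symmetries, $g_i=(a_i,b_i)$ with $a_i\ge b_i\ge0$. The $8J$ symmetric images of these vectors lie in distinct wedges.

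\emph{Strands.} Let $w=\lceil4\eps L\rceil=\Omega(n^2)$. Since $J\le2n$, we can greedily choose residues $o_1,\dots,o_J$ modulo $w$ so that the sets $\{o_i,o_i+b_i\}$ are pairwise disjoint modulo $w$. A \emph{horizontal strand} of type $i$ is a path with vertices
\[
\big(x_0+ja_i,\ y_0+(j\bmod2)\,b_i\big),\qquad j=0,1,2,\dots,
\]
where $x_0\in w\Z\cap[0,a_i-w]$ and $y_0\equiv o_i\pmod w$. These paths are vertex-disjoint. Two of their edges with the same vector have starting points at least $w$ apart. \emph{Vertical strands} are obtained by exchanging the coordinates.

Let $T=L^3$, and divide $[0,RT)^2$ into $R^2$ blocks of side $T$. Truncate the strands to this square. In each row of blocks keep
\[
M=\Theta\big(J(L/w)(T/w)\big)=\Theta(J\eps^{-2}T/L)
\]
horizontal strands contained in that row, and do the same with vertical strands in each column. Take any $R\ge M$. Let $P=\Z^2\cap[-20L,RT+20L]^2$, and run the greedy algorithm, breaking ties in favor of strand edges.

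We claim that every strand edge is added. Let it go from $p$ to $p+g$, and let $u$ be the bisector of the wedge containing $g$. Suppose that a path of length at most $t|g|$ joins its ends when it is examined. A step $z$ outside the wedge has $|z|\ge\ip zu/\cos\theta$, and $\ip gu/\cos\theta>t|g|$. So some step $z$ of the path lies in the wedge.

The zigzag for this step stays within $6L$ of $p$, hence in $P$, and consists of edges shorter than $z$. Since the step was nevertheless added, $\angle(z,u)<\varphi$. Thus $|z|\ge|g|$. The order of examination now forces the step to be a strand edge, and the disjointness of the wedges gives $z=g$. Its starting point is at least $w$ from $p$. So the path has length at least $|g|+2w>t|g|$, a contradiction.

\emph{The subgraph.} Let $H$ consist of the strands together with a diagonal band in each block. The band is formed by the lattice points whose two coordinates relative to the block differ by at most $4L$, and by the unit edges between them. All these edges belong to the greedy spanner.

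A strand meets each block of its row or column in a subpath with $\Theta(T/L)$ vertices. This subpath crosses the block in steps shorter than $2L$, so it meets the band. Hence the part of $H$ in each block is connected. It has $\Theta(MT/L)$ vertices, since the band has only $O(TL)=O(T^2/L^2)$. Lemma~\ref{lm:array} with $N=MT/L$ shows that every separator of $H$ has size
\[
\Omega\big(\sqrt{kML/T}\big)=\Omega\big(\eps^{-1}\sqrt{Jk}\big),\qquad k=|V(H)|.
\]
Finally, $\sqrt J=\Omega(\log^{A+1/2}(1/\eps))$, which proves the theorem.
\end{proof}

\end{document}
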